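\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[A complete torsion criterion for Zariski pairs]{Torsion divisors of singular plane curves and a complete criterion for Zariski pairs}
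\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the embedded topology of the union of a reduced plane curve $D$ and smooth curves having arbitrary orders of contact with it. For smooth $D$, Artal Bartolo, Bannai, Shirane and Tokunaga used torsion divisors on $D$ to give a sufficient condition for two such unions to form a Zariski pair. We give a necessary and sufficient condition. It holds for every $D$, however singular, as soon as the degrees of the added curves exceed a constant depending only on $\deg D$. For smooth $D$ it holds whenever these degrees are at least $\deg D$, a bound which cannot be lowered in general, and we express it by kernels, Weil pairings and theta characteristics.
\end{abstract}

\maketitle

\section*{Introduction}

Zariski \cite{zariski} found that the degree and the singularities of a plane curve $\mcC$ do not determine the homeomorphism type of $(\PP^2,\mcC)$. Two curves with the same combinatorics and different embedded topology are now called a \emph{Zariski pair}; see \cite{survey}.

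Many Zariski pairs arise by adding curves tangent to a given curve $D$. Shimada \cite{shimada} described the connected components of the families of smooth cubics with a smooth contact curve by the order of a torsion point, and Shirane \cite{shirane} showed with splitting numbers that this order is a topological invariant. Splitting numbers are closely related to the linking invariant of Guerville-Ball\'e and Meilhan \cite{gm,gs}. Artal Bartolo, Bannai, Shirane and Tokunaga \cite{abst} then gave a general criterion. To a curve $D+C_1+\dots+C_k$ with $D$ smooth they attach torsion classes in $\pic^0(D)$, and they prove that two such curves form a Zariski pair if these classes satisfy different linear relations. They propose the extension to singular $D$ as a problem. The criterion was refined in \cite{abst2} when $D$ has a maximal flex. Finer invariants of linking and splitting type distinguish the triangular and quasi-triangular curves of \cite{acm,shirane2}.

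These invariants are obstructions. The converse statements known to us concern special configurations, and come from proving that a realization space is connected \cite{shimada,abst2}; in \cite{abst2} the Weil pairing is used for this purpose.

In this paper we extend the criterion of \cite{abst} to all reduced curves $D$, refine it, and prove the converse of the refined criterion. The main result, Theorem~\ref{thm:main}, says that for smooth contact curves of large degree the embedded topology of $D+C_1+\dots+C_k$ carries exactly the same information as that of $D$ together with the contact orders and the torsion classes. The degree bound depends only on $\deg D$. Nothing is assumed about the singularities of $D$ or the group $\pi_1(\PP^2\setminus D)$, and the two curves being compared need not be deformation equivalent.

The proof has two parts. First we degenerate each $C_j$ to the union of $D$ and a general curve. Near this limit the equation of $C_j$ may be deformed through non-holomorphic sections, and the torsion classes are the only obstruction. Second, we show that an arbitrary homeomorphism carries the $C_j$ to standard surfaces after attaching a number of tubes which is linear in the degree. The $C_j$ contain quadratically many topologically trivial tubes, so the new tubes can be absorbed. This part builds on ideas of Rudolph \cite{rudolph} and Baykur--Sunukjian \cite{bs}, and on a theorem of Conway and Powell \cite{cp}.

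The first part alone gives the bound $\deg C_j\geq\deg D$ along equisingular deformations of $D$, and this leads to a full classification for smooth $D$. For singular $D$ in general our bound is not effective, and we do not know whether $\deg C_j\geq \deg D$ always suffices.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:setting} we interpret torsion divisors topologically. The two parts of the proof occupy Sections~\ref{sec:models} and~\ref{sec:tubes}. Section~\ref{sec:smooth} treats smooth $D$. In Section~\ref{sec:examples} we return to Shimada's curves and give further examples.

\section{Main results}\label{sec:main}

We consider reduced plane curves
\[ \mcC=D+C_1+\dots+C_k,\qquad [\mcC]:=(D;C_1,\dots,C_k), \]
where $D$ has degree $d_0$, and $C_j$ has degree $d_j$ and misses $\sing D$. Put $\bm d:=(d_1,\dots,d_k)$ and $S:=D\cap\bigcup_jC_j$. The \emph{contact vector} of $P\in S$ is
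\[ \bm m_P:=\big((C_1\cdot D)_P,\dots,(C_k\cdot D)_P\big)\in\ZZ^k. \]
Let $E$ be a subcurve of $D$, that is, a nonempty union of components, and let $\fo_E\in\pic(E)$ be the class of a line section. Put
\begin{align*}
T(E)&:=\big(\pic(E)/\ZZ\fo_E\big)_{\mathrm{tors}},\\
A_E&:=\{\bm a\in(\QQ/\ZZ)^k\mid \bm a\cdot\bm m_P=0\text{ for all }P\in S\cap E\}.
\end{align*}
If $\bm a\in A_E$ is represented by $(a_1,\dots,a_k)\in\QQ^k$, then $\sum a_jC_j|_E$ has integer coefficients. We obtain the \emph{torsion map}
\[ \tau_E:A_E\to T(E),\qquad \tau_E(\bm a):=\Big[\sum_j a_jC_j|_E\Big]. \]
Its image is finite, since it lies in the subgroup of $\pic(E)/\ZZ\fo_E$ generated by $S\cap E$. For smooth $D$, the homomorphism studied in \cite{abst} is $\bm b\mapsto\tau_D(\bm b/n)$, where $\bm b\in\ZZ^k$ and $n$ is the greatest common divisor of all contact orders and all $d_j$, $j\ge1$.

A homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ induces isomorphisms $h_\sharp:T(E)\to T(h(E))$; see Section~\ref{sec:setting}. Primes will indicate objects attached to a second curve $[\mcC']=(D';C'_1,\dots,C'_k)$.

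\begin{defin}
We call $[\mcC]$ and $[\mcC']$ \emph{equivalent} if some homeomorphism of $\PP^2$ maps $D$ to $D'$ and each $C_j$ to $C_j'$. A homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ is \emph{compatible} with $([\mcC],[\mcC'])$ if
\begin{enumerate}
\item for each irreducible component $E$ of $D$, the contact vectors on $E$ and on $h(E)$ are the same, counted with repetitions;
\item $h_\sharp\circ\tau_E=\tau'_{h(E)}$ for each subcurve $E$ of $D$.
\end{enumerate}
\end{defin}

A compatible homeomorphism is not required to map $C_j$ to $C_j'$.

\begin{prop}\label{prop:inv}
A homeomorphism of $\PP^2$ which maps $D$ to $D'$ and each $C_j$ to $C'_j$ is compatible with $([\mcC],[\mcC'])$. In particular $\ker\tau_D=\ker\tau'_{D'}$.
\end{prop}

This contains \cite[Proposition~1.1 and Theorem~1.2]{abst}. It is essentially a translation of the linking invariant of \cite{gm}. Our concern is the converse, for the following curves.

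\begin{defin}\label{def:contact}
We call $[\mcC]$ a \emph{contact arrangement} if
\begin{enumerate}
\item the $C_j$ are smooth, and $\mcC$ has only nodes outside $D$;
\item $(C_i\cdot C_j)_P=\min\{(C_i\cdot D)_P,(C_j\cdot D)_P\}$ for $P\in S$ and $i\ne j$;
\item either $D$ is irreducible, or no point of $D$ lies on two of the $C_j$.
\end{enumerate}
\end{defin}

When $d_j\ge d_0$, conditions (1) and (2) hold for general curves with prescribed divisors $C_j|_D$ (Lemma~\ref{lem:model}).

\begin{thm}\label{thm:main}
For every $d_0$ there is an integer $N(d_0)>d_0$ with the following property. Let $[\mcC]$ and $[\mcC']$ be contact arrangements, where $D$ and $D'$ are arbitrary reduced curves of degree $d_0$ and $d_j\geq N(d_0)$ for $j=1,\dots,k$. Then $[\mcC]$ and $[\mcC']$ are equivalent if and only if some homeomorphism $(\PP^2,D)\to(\PP^2,D')$ is compatible with $([\mcC],[\mcC'])$.
\end{thm}

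Homeomorphisms preserve the degrees of components. Hence we have:

\begin{cor}
Let $[\mcC]$ and $[\mcC']$ be as in Theorem~\ref{thm:main}, with the same combinatorics. Then $(\mcC,\mcC')$ is a Zariski pair if and only if there is no compatible homeomorphism for any renumbering of $C_1',\dots,C_k'$.
\end{cor}

An \emph{equisingular path} is a piecewise smooth path $D_t$, $0\le t\le1$, of reduced plane curves admitting a simultaneous embedded resolution. There is then an ambient isotopy $h_t$ with $h_t(D_0)=D_t$, and we say that $h_1$ is \emph{induced} by the path.

\begin{thm}\label{thm:def}
Let $[\mcC]$ and $[\mcC']$ be contact arrangements with $d_j\geq d_0$ for all $j$. If a homeomorphism induced by an equisingular path from $D$ to $D'$ is compatible with $([\mcC],[\mcC'])$, then $[\mcC]$ and $[\mcC']$ are ambient isotopic.
\end{thm}

Now let $D$ be smooth. A theta characteristic $\vartheta$ of $D$ is called \emph{allowed} if $d_0$ is even, or if $d_0$ is odd and $\vartheta=\frac{d_0-3}{2}\fo_D$. On $A^*:=\{\bm a\in A_D\mid 2\,\bm a\cdot\bm d=0\}$ define
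\[ \tau_\vartheta(\bm a):=\begin{cases}\tau_D(\bm a)&\text{if }\bm a\cdot\bm d=0,\\ \tau_D(\bm a)-[\vartheta]&\text{if }\bm a\cdot\bm d=\frac12.\end{cases} \]
The second case occurs only for even $d_0$, because $d_0\bm d=\sum_P\bm m_P$. Thus $\tau_\vartheta$ is a homomorphism to $\pic^0(D)_{\mathrm{tors}}\subset T(D)$. Let $\mcW_n$ be the Weil pairing on $\pic^0(D)[n]$.

\begin{thm}\label{thm:smooth}
Let $[\mcC]$ and $[\mcC']$ be contact arrangements with the same contact vectors, where $D$ and $D'$ are smooth of degree $d_0\geq3$ and $d_j\geq d_0$ for all $j$. They are equivalent if and only if there are a sign $\sigma=\pm1$ and allowed theta characteristics $\vartheta,\vartheta'$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\ker\tau_\vartheta=\ker\tau'_{\vartheta'}$;
\item $\mcW_n(\tau'_{\vartheta'}(\bm a),\tau'_{\vartheta'}(\bm b))=\mcW_n(\tau_\vartheta(\bm a),\tau_\vartheta(\bm b))^\sigma$ whenever $n\geq1$ and $n\tau_\vartheta(\bm a)=n\tau_\vartheta(\bm b)=0$;
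\item $h^0(\vartheta'+\tau'_{\vartheta'}(\bm a))\equiv h^0(\vartheta+\tau_\vartheta(\bm a))\pmod 2$ whenever $2\tau_\vartheta(\bm a)=0$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:def} and~\ref{thm:smooth} become false if $d_j\geq d_0$ is replaced by $d_j\geq d_0-1$; see Example~\ref{ex:sharp}.

\section{Settings}\label{sec:setting}

\subsection{Homeomorphisms}

Isotopies are ambient, and preserve the curve $D$ under discussion unless that curve is said to move. For locally flat submanifolds of topological $4$-manifolds we use isotopy extension, existence and uniqueness up to isotopy of normal vector bundles, and transversality, including the relative forms of these results; see \cite[\S\S9.3, 9.5]{fq} and \cite{fnop}.

A homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ preserves the orientation of $\PP^2$ and acts on $H_2(\PP^2)$ by a sign $\sgn(h)$. It maps singular points to singular points and components to components, and multiplies the orientation of every component by $\sgn(h)$. For $E\subset\PP^2$ let $\hat E$ be its preimage in $\CC^3\setminus\{0\}$. Since $h^*\mcO(-1)\cong\mcO(-\sgn(h))$ topologically, $h$ lifts to a homeomorphism $\hat h$ of $\CC^3\setminus\{0\}$ which is linear or antilinear on the fibres according to $\sgn(h)$. The lift is unique up to homotopy, as $H^1(\PP^2)=0$.

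\subsection{The group $T(E)$ and a homomorphism $\kappa$}

Let $E$ be a reduced plane curve. Represent $t\in T(E)$ by a divisor $\fd$ supported on smooth points, with $n\fd\sim r\fo_E$. There is a meromorphic function $f$ on $\hat E$, homogeneous of degree $r$ and invertible along the singular locus, whose divisor is the pull-back of $n\fd$. Its $n$-th root is locally single valued. Let $\kappa(t)\in H^1(\hat E;\QQ/\ZZ)$ be the monodromy of this root. It depends only on $t$.

\begin{lem}
The homomorphism $\kappa:T(E)\to H^1(\hat E;\QQ/\ZZ)$ is an isomorphism.
\end{lem}
\begin{proof}
The value of $\kappa(t)$ on a fibre of $\hat E\to E$ is $r/n$. If $\kappa(t)=0$, then $r/n\in\ZZ$ and $f^{1/n}$ is a meromorphic section of $\mcO_E(r/n)$ with divisor $\fd$, so $t=0$. Let $\delta$ be the greatest common divisor of the degrees of the components of $E$. The $n$-torsion subgroups of both sides have order $n^{b_1(E)}\gcd(n,\delta)$, by the exponential sequence on the left and the Gysin sequence on the right. Hence $\kappa$ is onto.
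\end{proof}

We define $h_\sharp:=\sgn(h)\,\kappa^{-1}\circ(\hat h^{-1})^*\circ\kappa$. It does not change under isotopy. For complex conjugation it is $[\fd]\mapsto[\bar\fd]$, and for a homeomorphism induced by a path it is parallel transport.

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Contact orders are local homological intersection numbers, so they are preserved. The winding number of an equation of $C_j$ along a loop $\gamma\subset\hat E\setminus\hat S$ is the linking number of $\gamma$ with $\hat C_j$ in $\CC^3\setminus\{0\}$. Hence
\begin{equation}\label{eq:link}
\kappa(\tau_E(\bm a))(\gamma)=\sum_ja_j\lk(\gamma,\hat C_j).
\end{equation}
The lift $\hat h$ preserves the orientations of the $\hat C_j$ and multiplies that of $\CC^3\setminus\{0\}$ by $\sgn(h)$. So it multiplies linking numbers by $\sgn(h)$, and the claim follows.
\end{proof}

We use \eqref{eq:link} to define $\tau_E$ when the $C_j$ are closed oriented surfaces which are holomorphic only near $S$. Proposition~\ref{prop:inv} remains true, with the same proof.

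\section{Models and the proof of Theorem~\ref{thm:def}}\label{sec:models}

Let $F$ be an equation of $D$, and assume $e_j:=d_j-d_0\geq0$.

\begin{defin}
A \emph{datum} $(g,s)$ on $D$ consists of $C^\infty$ sections $g_j$ of $\mcO(e_j)$ and $s_j$ of $\mcO(d_j)$ over $\PP^2$, $1\le j\le k$, with the following properties.
\begin{enumerate}
\item Each $g_j$ is holomorphic near $D$ and vanishes transversally along a surface $G_j$ missing $\sing D$. The sets $D,G_1,\dots,G_k$ are pairwise transverse, and no three of them meet.
\item The set $S:=D\cap\{s_1\cdots s_k=0\}$ is finite and misses $\sing D$ and the $G_j$. Each $s_j$ is holomorphic near $S\cup\sing D$.
\end{enumerate}
Its \emph{model} is the system of surfaces $C_j:=\{Fg_j=\epsilon_js_j\}$, for small $\bm\epsilon$.
\end{defin}

Here ``for small $\bm\epsilon$'' means: for all sufficiently small $\epsilon_1>0$, all $\epsilon_2>0$ sufficiently small in terms of $\epsilon_1$, and so on. Finitely many conditions of this kind can be met at once. The contact vectors and torsion maps of the model depend only on $s|_D$, since $\lk(\gamma,\hat C_j)$ is the winding number of $s_j$ along $\gamma\subset\hat D$. For fixed $s$, the tuples of polynomials $g$ for which $(g,s)$ is a datum form a nonempty Zariski open set, which is connected.

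\begin{lem}\label{lem:model}
\begin{enumerate}[label=\rm(\arabic*)]
\item Given a path of data on an equisingular path $D_t$, for small $\bm\epsilon$ there is an isotopy carrying $D_0$ and its model to $D_t$ and its model.
\item If $g$ and $s$ are polynomial, the model satisfies {\rm(1)} and {\rm(2)} of Definition~\ref{def:contact}.
\item A contact arrangement with equations $f=(f_j)$ is isotopic to the model of any datum $(g,f)$ with $g$ polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
We replace the $G_j$ by the $C_j$ one at a time, and prove by induction that $C_1,\dots,C_j,G_{j+1},\dots,G_k$ have the following properties for all $t$. They are smooth and miss $\sing D$. Outside $S$, they meet each other and $D$ only in transverse double points. In a fixed bidisc about $P\in S$, with holomorphic coordinates $(x,y)$ and $y=F$, each $C_i$ is a graph $y=x^{m_i}u_i(x)$ with $u_i$ nowhere zero, and Definition~\ref{def:contact}~(2) holds. All estimates below are uniform in $t$ by compactness.

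Let $\epsilon_j\to0$. Away from the singular points of $D\cup G_j$, the surface $C_j$ tends to $D\cup G_j$ in the $C^1$ topology. This gives the required properties there, outside the bidiscs. No other surface passes through a singular point of $D\cup G_j$, and near such a point $C_j$ is the level set $Fg_j/s_j=\epsilon_j$. At a point of $D\cap G_j$ it has the form $xy=\epsilon_j$ in smooth coordinates. At a point of $\sing D$ the function $Fg_j/s_j$ is holomorphic with Milnor number independent of $t$, so it has no other critical point in a ball of fixed radius. In both cases $C_j$ is smooth.

In the bidisc about $P$, the implicit function theorem gives $C_j$ as a graph $y=\epsilon_jx^{m_j}v(x,\epsilon_j)$, with $v$ holomorphic and nowhere zero. It meets $C_i$, $i<j$, where $x^{m_i}u_i=\epsilon_jx^{m_j}v$. This equation has the root $0$ with multiplicity $\min\{m_i,m_j\}$, and $\max\{m_i-m_j,0\}$ further roots, all simple. Also $C_j$ avoids the earlier double points outside $D$. This completes the induction and proves (2).

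Now resolve $D_t$, and blow up $\max_jm_j$ successive points of the strict transform of $D_t$ over each $P\in S$. The total transforms form a smooth family of configurations with normal crossings. A lift of $\partial/\partial t$ tangent to all strata trivializes this family, and the trivialization descends to $\PP^2$. This proves (1).

Finally, the tuples of polynomials $(p_j)$ for which the curves $f_j+Fp_j=0$ form a contact arrangement with $D$ make up a Zariski open subset of a vector space. It contains $0$ and $(-g_j/\epsilon_j)$. The same trivialization along a path in this set proves (3).
\end{proof}

\begin{lem}\label{lem:homotopy}
Let $(g,s)$ and $(g,s')$ be data on $D$ satisfying Definition~\ref{def:contact}~{\rm(3)}. If they have the same contact vectors on each component and the same torsion maps, then they are joined by a path of data.
\end{lem}
\begin{proof}
Only the restriction $s|_D$ matters, because a path of restrictions extends to $\PP^2$ by a partition of unity, and two extensions are joined linearly.

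We can move $P\in S$ to a nearby point $Q\in D$. To do so, multiply $s_j|_D$ by $\rho^{m_j}$, where $\bm m_P=(m_j)$, and $\rho$ equals $(x-x(Q))/(x-x(P))$ in a small disc, equals $1$ outside a larger disc, and has no other zero or pole. Moving the points along paths which avoid $\sing D$ and the $G_j$, we may assume that $s_j$ and $s_j'$ have the same divisor on $D$. The ratios $s'_j/s_j:D\to\CC^*$ then define a class $u=(u_j)\in H^1(D;\ZZ^k)$. If $u=0$, then $s'_j=e^{\psi_j}s_j$ on $D$, and $e^{t\psi_j}s_j$ is the required path.

Moving $P$ around a loop $\gamma$ changes $u$ by $\pm\gamma^*\otimes\bm m_P$, where $\gamma^*\in H^1(D;\ZZ)$ is intersection with $\gamma$. For a component $D_\alpha$, let $V_\alpha$ be the group of the classes $\gamma^*$ with $\gamma\subset D_\alpha\setminus\sing D$. It is the image of $H^1_c(D_\alpha\setminus\sing D)$. The $V_\alpha$ generate $H^1(D)$. For a subcurve $E$, the restriction $H^1(D)\to H^1(E)$ is therefore onto, and its kernel is $\sum_{D_\alpha\not\subset E}V_\alpha$. By \eqref{eq:link}, the hypothesis gives
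\begin{equation}\label{eq:u}
\bm a\cdot u|_E=0\quad\text{in }H^1(E;\QQ/\ZZ)\qquad(\bm a\in A_E).
\end{equation}

Suppose that $D$ is irreducible, and put $M:=\sum_P\ZZ\bm m_P$. The group $A_D=\operatorname{Hom}(\ZZ^k/M,\QQ/\ZZ)$ separates the points of $\ZZ^k/M$. So $u\in H^1(D)\otimes M$, and $u$ can be made zero.

Otherwise each $j$ can be treated separately. Let $m_\alpha$ be the greatest common divisor of the orders of the zeros of $s_j$ on $D_\alpha$. We need $u_j\in W:=\sum m_\alpha V_\alpha$, and we check this after localizing at a prime $p$. Let $E_r$ be the union of the $D_\alpha$ with $p^r\mid m_\alpha$. By \eqref{eq:u}, every element of $u_j+W$ is divisible by $p^r$ on $E_r$, for all $r$. Suppose $u_j\equiv p^rv\pmod W$, as holds for $r=0$. Then $v|_{E_{r+1}}$ is divisible by $p$. Hence $v=pv'+v''$ with $v''\in\sum_{D_\alpha\not\subset E_{r+1}}V_\alpha$. As $p^rv''\in W$, we get $u_j\equiv p^{r+1}v'\pmod W$. For large $r$ this gives $u_j\in W$.
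\end{proof}

\begin{defin}
Let $N\geq d_0$. A homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ is \emph{$N$-good} if the following holds for every $k$. For each datum on $D$ with $g$ polynomial and all $d_j\geq N$, there is such a datum on $D'$ for which, for small $\bm\epsilon$, the image under $h$ of the first model is isotopic to the second.
\end{defin}

Compositions of $N$-good homeomorphisms are $N$-good, and complex conjugation is $d_0$-good.

\begin{lem}\label{lem:good}
Let $[\mcC]$ and $[\mcC']$ be contact arrangements with all $d_j\geq N$. If $h$ is $N$-good and compatible with them, then $h([\mcC])$ is isotopic to $[\mcC']$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:model}~(3) and goodness, both are isotopic to models on $D'$ with $g$ polynomial, and we may take the same $g$ for both. By Proposition~\ref{prop:inv} and compatibility, the two models have the same contact vectors and torsion maps. Apply Lemmas~\ref{lem:homotopy} and~\ref{lem:model}~(1).
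\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
A datum on $D_0$ with $g$ polynomial can be continued along $D_t$. Indeed, move $S$ with $D_t$, choose holomorphic germs of the $s_j$ with the same vanishing orders at $S\cup\sing D_t$, and extend them without further zeros on $D_t$ by homotopy extension. Then choose $g$ along the way; the condition on $(t,g)$ is open and defines a nonempty connected set for each $t$. By Lemma~\ref{lem:model}~(1), homeomorphisms induced by the path are $d_0$-good. Lemma~\ref{lem:good} concludes the proof.
\end{proof}

\section{Tubes and the proof of Theorem~\ref{thm:main}}\label{sec:tubes}

In this section surfaces are oriented and locally flat. The main step is the following.

\begin{prop}\label{prop:good}
Every homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ is $N$-good for some $N$.
\end{prop}

\subsection{Trivial tubes}

To \emph{add a tube} to a surface $C_j$ of a system is to perform an oriented surgery along a flat $3$-dimensional $1$-handle, which meets $D\cup\bigcup C_i$ only in its two attaching discs on $C_j$. The tube is \emph{trivial} if the surgery is a connected sum with an unknotted torus in a small ball. If the $C_j$ are connected, the result of adding trivial tubes depends, up to isotopy, only on their number on each $C_j$.

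Let $\Omega:=\PP^2\setminus(D\cup\bigcup C_i)$, and let $C_j^\circ$ be $C_j$ minus $D$ and the other surfaces. We call the system \emph{full} if, for each $j$, the normal circle bundle of $C_j^\circ$ is connected and its fundamental group maps onto $\pi_1(\Omega)$.

In a full system every tube is isotopic to a trivial one. Indeed, its core can be homotoped into the circle bundle, homotopic arcs in a $4$-manifold are isotopic, and an oriented tube is determined by its core; see \cite{boyle,bs}, and \cite{cp} for the locally flat setting. Adding or removing a trivial tube preserves fullness, since before and after the change the complement in the small ball has infinite cyclic group, generated by a meridian.

\begin{lem}\label{lem:full}
If $g$ is polynomial and all $e_j\geq1$, the model of $(g,s)$ is full.
\end{lem}
\begin{proof}
Deforming $s$, we may assume that $C_j=\{F=\epsilon_j\}$ near each singular point of $D$, in a local trivialization. We may also assume that near each point of $D\cap G_j$ there are coordinates $(x,y)$ with
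\[ D=\{y=0\},\quad G_j=\{x=0\},\quad C_j=\{xy=\epsilon_j\},\quad C_i=\{y=\epsilon_i\}\ \ (i\ne j). \]
Let $\nu$ be a small closed regular neighbourhood of $D$. We take it to be the union of Milnor tubes $|F|\leq\eta$ at the singular points and a disc bundle $\pi$ over the remaining part $R$ of $D$. We let $\pi$ be holomorphic near $S$, and equal to $x$ in the coordinates above.

Outside $\nu$ the $C_j$ are small perturbations of the $G_j$, so $\Omega_0:=\Omega\setminus\operatorname{int}\nu$ is homotopy equivalent to $\PP^2\setminus(D\cup\bigcup G_i)$. A tubular neighbourhood of $G_j$ contains a general curve of degree $e_j$. By the Lefschetz theorem for quasi-projective varieties \cite[Part~II, \S1.2]{gmac}, the fundamental group of the circle bundle of $C_j^\circ\setminus\nu$ maps onto $\pi_1(\Omega_0)$. It remains to push every path in $\Omega\cap\nu$ with ends on $\partial\nu$ into $\Omega_0$.

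In a Milnor tube, $F$ fibres $\Omega$ over a punctured disc; one fibre lies in $\partial\nu$, and a fibre of $\pi$ provides a section. Over $R$, the map $\pi|_\Omega$ is a locally trivial fibration outside finitely many points and the small discs about $D\cap G_j$ over which $C_j$ has left $\nu$. Paths can be pushed off the preimages of these points and discs. So it suffices to treat loops in one general fibre of $\pi$ over each component of $R$.

Away from small neighbourhoods of $S$ and the $G_j$, such a fibre is a disc minus $0$ and points $c_j\in C_j$ with $|c_1|>\dots>|c_k|>0$. Let $\Delta_j$ be its part outside a circle separating $c_1,\dots,c_j$ from the other punctures. We prove by induction on $j$ that loops in $\Delta_j$, based on the boundary of the disc, can be pushed into $\Omega_0$. This property does not depend on the fibre over a given component of $R$, and it is clear for $j=0$. Choose the fibre near a point of $G_j$, with $x\notin\RR$. Then $\pi_1(\Delta_j)$ is generated by $\pi_1(\Delta_{j-1})$ and a meridian of $c_j=\epsilon_j/x$ joined radially to the boundary. Letting $x$ tend radially to $0$ drags this meridian into $\Omega_0$ without crossing any other surface. This completes the induction, and $\Delta_k$ is a deformation retract of the fibre.
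\end{proof}

The next lemma adapts Rudolph's use of subsurfaces with trivial Alexander polynomial \cite{rudolph}.

\begin{lem}\label{lem:three}
The Milnor fibre of $y^{16}+z^5$ in the Milnor ball is topologically isotopic, relative to the boundary, to the result of adding three trivial tubes to a connected surface.
\end{lem}
\begin{proof}
The Milnor fibre is isotopic to the fibre surface $\Phi\subset S^3$ of the $(16,5)$ torus knot, pushed into the ball \cite{milnor}. By \cite{sakamoto}, $H_1(\Phi)$ has a basis $v_{ij}$, $1\le i\le15$, $1\le j\le4$, in which the Seifert form $\theta$ is as follows, up to sign and transposition: $\theta(v_{ij},v_{i'j'})$ is $1$ if $(i'-i,j'-j)$ is $(0,0)$ or $(1,1)$, is $-1$ if it is $(1,0)$ or $(0,1)$, and is $0$ otherwise. Put
\[ a:=v_{11}+v_{12}+v_{21}-v_{23}-v_{32}-v_{33},\qquad b:=v_{44}. \]
The matrix of $\theta$ on $a,b$ is $\Theta=\left(\begin{smallmatrix}0&-1\\0&1\end{smallmatrix}\right)$, and $\det(t\Theta-\Theta^{T})=t$. Shifting the first index by $5$ and by $10$ gives two more such pairs, and the three pairs are mutually orthogonal for $\theta$. Their span is unimodular for the intersection form. Since the mapping class group of $\Phi$ maps onto the symplectic group, this span is the homology of a genus $3$ subsurface $\Phi_0$ bounded by a knot. This knot has Alexander polynomial $1$.

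Push $\Phi_0$ deeper than the rest of $\Phi$. A smaller ball then meets the surface in a pushed-in copy of $\Phi_0$, whose complement has group $\ZZ$. By Freedman's theorem \cite[11.7B]{fq}, $\partial\Phi_0$ also bounds a disc in that ball with complement group $\ZZ$. By \cite[Theorem~1.2]{cp}, two surfaces in the ball of the same genus $\geq3$, with complement group $\ZZ$ and bounded by the same knot of Alexander polynomial $1$, are isotopic relative to the boundary. Hence $\Phi_0$ is isotopic to the disc with three trivial tubes.
\end{proof}

\subsection{Parallel copies}

We use the following observation, as in \cite{bs}. Let $W$ be a connected locally flat $3$-dimensional cobordism between nonempty compact surfaces, which is a product along their boundaries. It has a handle decomposition with handles of index $1$ and $2$ only. So the two surfaces become isotopic after adding tubes, their boundaries sliding along the product part of $\partial W$.

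\begin{lem}\label{lem:milnor}
Let $B$ be a closed Milnor ball of a singular point of $D'$, with local equation $u_0$. Let $u_1:B\to\CC$ be continuous, with zero set $B\cap D'$ and $u_1=e^\psi u_0$ on $B\setminus D'$, where $\psi$ is continuous and vanishes near $\partial B\cap D'$. Suppose that over a small punctured disc $u_1$ is a locally trivial fibration by connected surfaces. Then there is $n$ with the following property. For any finite set $I$ of sufficiently small nonzero values, $u_0^{-1}(I)$ and $u_1^{-1}(I)$ become isotopic, with compact support in $\operatorname{int}B\setminus D'$, after adding at most $n$ tubes to each component.
\end{lem}
\begin{proof}
Choose small $\eta_0>\eta_1>0$ with $\{|u_1|\leq\eta_1\}\subset\{|u_0|<\eta_0\}$, and put $Q:=\{|u_1|\geq\eta_1,\ |u_0|\leq\eta_0\}$. Let $\rho$ be a cut-off function equal to $i$ near $\{|u_i|=\eta_i\}$, for $i=0,1$. The circle-valued map $\arg(e^{\rho\psi}u_0)$ on $Q$ is a submersion near $\partial Q$. Make it transverse to $0$ relative to the boundary. We obtain a connected cobordism $W$ with a bicollar $W\times(-\delta,\delta)\subset Q$, such that $W\times\{t\}$ joins $u_1^{-1}(\eta_1e^{it})$ to $u_0^{-1}(\eta_0e^{it})$. Let $n$ be the number of handles of $W$.

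Move the values in $I$ to distinct points $\eta_1e^{it_j}$, keeping them distinct and nonzero, and move the fibres of $u_1$ accordingly. Cross the disjoint cobordisms $W\times\{t_j\}$; this takes at most $n$ tubes on each component on either side. Then move the fibres of $u_0$ back to $I$, retracing the whole path of values. The motion on $\partial B$ is a path followed by its inverse, so it can be undone in a collar.
\end{proof}

Take coordinates $[X:Y:Z]$ such that $L:=\{Z=0\}$ is transverse to $D'=\{F'=0\}$ and $o:=[1:0:0]\notin D'$. Put $w:=Z/Y$ and $L_c:=\{Z=cY\}$. Near each point of $D'\cap L$, the functions $w$ and $v':=F'/Y^{d_0}$ are coordinates. Give $L$ a normal bundle whose projection is $(w,v')\mapsto v'$ near $D'$, and a section $\xi_L$ of it, such that $L_c$ is the graph of $c\,\xi_L$ for small $c$.

A \emph{pseudo-line} is a closed connected surface $\Lambda$ which equals $L$ near $D'$, such that the cycle $\Lambda-L$ is null-homologous in $\PP^2\setminus D'$. A \emph{marking} of $\Lambda$ consists of a normal bundle and a section $\xi$, equal to those of $L$ near $D'$, where $\xi$ has a single zero, together with an oriented identification of the germ of these objects at the zero with the germ of those of $L$ at $o$.

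A \emph{pattern} consists of disjoint sets $I_j\subset\RR$ with $e_j$ elements, a ball $O$ about $o$, and $k$ surfaces in $O$, the $j$-th of which equals $\bigcup_{c\in I_j}L_c$ near $\partial O$. If $O$ and the elements of the $I_j$ are small, a marked pseudo-line has a \emph{satellite}: take the graphs of the $c\,\xi$, $c\in\bigcup I_j$, and insert the pattern at the zero of $\xi$.

\begin{lem}\label{lem:sat}
Given two marked pseudo-lines, there are $n$ and a compact set $K\subset\PP^2\setminus D'$ with the following property. For every sufficiently small pattern, the two satellites become isotopic after adding at most $ne_j$ tubes to the $j$-th surface of each. The tubes and the support of the isotopy lie in $K$.
\end{lem}
\begin{proof}
First, two markings of the same $\Lambda$ are related near $\Lambda$ by an isotopy supported away from $D'$. By uniqueness of normal bundles, we may assume that they differ only in their sections $\xi,\xi'$, and that these agree near the zero. Then $\xi'/\xi$ defines a class in $H^1_c(\Lambda\setminus D')\cong H_1(\Lambda\setminus D')$. Dragging the zero, with its germ, around a loop changes this class by the class of the loop, up to sign. So we may assume $\xi'=e^\psi\xi$ with $\psi=0$ near $D'$, and we multiply the fibres by $e^{t\psi}$.

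Second, suppose that $\Lambda'$ is obtained from $\Lambda$ by adding a tube along a handle $H$. Thicken $H$ to $H\times(-1,1)$. Mark $\Lambda$ so that $\xi$ points along the last factor near the attaching discs, and mark $\Lambda'$ by extending $\xi$ in the same direction over the tube. The disjoint handles $H\times\{c\}$, $c\in\bigcup I_j$, turn the satellite of $\Lambda$ into that of $\Lambda'$. This takes $e_j$ tubes on the $j$-th surface.

It remains to show that two pseudo-lines become isotopic after adding tubes, away from $D'$. We follow \cite{bs}. Let $\Sigma_0,\Sigma_1$ be their intersections with the compact exterior $M$ of a small neighbourhood of $D'$. The normal bundle of $\Sigma_0$ is trivial. Push $\Sigma_0$ to a disjoint copy $\Sigma_0^+$, its boundary sweeping out annuli $A\subset\partial M$. Then $\Sigma_0^+\cdot\Sigma_1=\Sigma_0^+\cdot\Sigma_0=0$. Make the two surfaces transverse, and then disjoint by adding tubes to $\Sigma_1$ along arcs in $\Sigma_0^+$.

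The surface $\Sigma_0^+\cup-\Sigma_1$ is the transverse zero set of a section $f$ of a complex line bundle. Trivialize this bundle over $\partial M$ so that $A=\{f\geq0\}$ there. The relative Chern class is dual to the cycle $\Sigma_0^+\cup A\cup-\Sigma_1$, so it vanishes, and the trivialization extends over $M$. After making $\arg f$ transverse to $0$, a component of $f^{-1}([0,\infty))$ is a cobordism from $\Sigma_0^+$ to $\Sigma_1$ with product part $A$. Apply the observation above. The boundary moves along $A$ and back, so the isotopy can be taken to fix $\partial M$.

We have used finitely many isotopies and handles, none of which depends on the pattern. This gives $n$ and $K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:good}}

Composing with complex conjugation, we may assume $\sgn(h)=1$. We may also change $h$ by isotopies. Choose $L$ and $o$ as above, for both $D$ and $D'$. Put $v:=F/Y^{d_0}$, $\varphi:=F/Z^{d_0}$ and $\varphi':=F'/Z^{d_0}$.

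\smallskip
\emph{Step 1. Normalizing $h$ near $D\cap L$.}
Corresponding components of $D$ and $D'$ have equal degrees. By an isotopy of $h|_D$ and uniqueness of normal bundles, we may assume that $h(D\cap L)=D'\cap L$, and that $w\circ h=w$ and $v'\circ h=v$ on a neighbourhood $V$ of $D\cap L$. Then $h(L)-L$ is a cycle in $\PP^2\setminus D'$. By duality,
\[ H_2(\PP^2\setminus D')\cong H^2(\PP^2,D')\cong H^1(D') \]
is generated by the normal circle bundles over loops in $D'\setminus\sing D'$. Dragging a point of $D'\cap L$, with its coordinate neighbourhood, around such a loop changes $h(L)-L$ by the corresponding torus. Every component meets $L$, so we can make $h(L)$ a pseudo-line.

We mark $h(L)$ by transporting the marking of $L$ adapted to $D$. Lemma~\ref{lem:sat}, applied to $h(L)$ and $L$, gives $n_1$ and $K$. From now on $h$ is not changed near $L$.

\smallskip
\emph{Step 2. Normalizing $h$ along $D$.}
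Choose disjoint Milnor balls $B_p$, $p\in\sing D'$, missing $K\cup L\cup h(L)$. Let $R\subset D\setminus\sing D$ be a compact surface such that the interior of $h(R)$ contains $D'\setminus\bigcup\operatorname{int}B_p$. Make $h|_R$ smooth. By uniqueness of normal bundles, make $h$ a smooth complex linear bundle map near $R$, where $\varphi$ and $\varphi'$ are the fibre coordinates off $L$. Then
\[ \varphi'\circ h=\mu\varphi\quad\text{near }R, \]
where $\mu$ is smooth, nowhere zero, and equal to $1$ on $V$, which we shrink if necessary.

On $B_p\setminus D'$ the function $(\varphi\circ h^{-1})/\varphi'$ has winding number zero on meridians, so it has a logarithm $\psi$. Near $\partial B_p\cap D'$ this logarithm extends smoothly over $D'$. Compose $h$ with fibrewise multiplication by $e^{\rho\psi}$, where $\rho$ is a cut-off function equal to $1$ near $\partial B_p\cap D'$, extended to an ambient isotopy. Afterwards $\psi=0$ near $\partial B_p\cap D'$, and $\mu=1$ at the corresponding points.

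The small nonzero level sets of $\varphi$ in $h^{-1}(B_p)$ are Milnor fibres, and they form a locally trivial fibration. So Lemma~\ref{lem:milnor} applies to $u_0=\varphi'$ and $u_1=\varphi\circ h^{-1}$. Let $n_2$ be the sum over $p$ of the resulting numbers. Choose $N>d_0+16$ such that
\begin{equation}\label{eq:N}
r(e):=3\Big\lfloor\frac{e-1}{16}\Big\rfloor\Big\lfloor\frac{e-1}{5}\Big\rfloor\geq n_1e+n_2\qquad\text{for all }e\geq N-d_0.
\end{equation}

\smallskip
\emph{Step 3. Choosing $g$.}
Take a datum on $D$ with $g$ polynomial and all $d_j\geq N$. Choose disjoint sets $I_j$ of $e_j$ small general real numbers, and put $\ell_j:=\prod_{c\in I_j}(Z-cY)$. In the affine coordinates $(y,z)=(Y/X,Z/X)$ put
\[ p_j:=\ell_j(y,z)+b\,\big(\alpha_j(y)^{16}+\beta_j(z)^5-\delta_j\big). \]
Here $\alpha_j,\beta_j$ are general polynomials of degrees $\lfloor(e_j-1)/16\rfloor$ and $\lfloor(e_j-1)/5\rfloor$, the $\delta_j$ are small and general, and $b$ is large. The curves $p_j=0$ are smooth, and their union is nodal. About each common zero of $\alpha_j$ and $\beta_j$ there is a ball which misses the other curves and meets $p_j=0$ in a Milnor fibre of $y^{16}+z^5$. By Lemma~\ref{lem:three}, the $j$-th curve contains $r(e_j)$ trivial tubes.

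The part of $p_j$ of top degree is $\ell_j$. Homogenize $p_j$, and put $p_j^\lambda:=p_j(\lambda X,Y,Z)$, which tends to $\ell_j$ as $\lambda\to0$. Let $\chi$ be a cut-off function supported inside a small ball $O$ about $o$, equal to $1$ near $o$, and put
\[ g_j:=\ell_j+\chi\,(p_j^\lambda-\ell_j). \]
For small $\lambda$, linear interpolation joins $g$ to the polynomial tuple $p^\lambda$ through data, on either $D$ or $D'$, for any fixed $s$ whose zeros on that curve avoid the lines $L_c$. By Lemma~\ref{lem:model} we may therefore use $g$ on both curves. The surfaces $G_j$ form a satellite of $L$, and the $h(G_j)$ form the satellite of $h(L)$ with the same pattern.

\smallskip
\emph{Step 4. Transporting $s$.}
Put $t_j:=Z^{d_0}\ell_j$. Let $U$ be a neighbourhood of $D$, so thin that $U$ misses $O$, that $h(U)$ misses $K\cup O$, that $L$ and the lines $L_c$ meet $U$ only in $V$ and $h(U)$ only in $h(V)$, and that Step~2 applies on $U\setminus\bigcup h^{-1}(\operatorname{int}B_p)$. Deform $s$ so that
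\begin{itemize}
\item $S\subset V$;
\item $s_j=t_j$ near each of the contractible sets $D\cap h^{-1}(B_p)$;
\item $s_j$ is supported in $U$.
\end{itemize}
Define $s_j'$ outside the balls, with support in $h(U)$, by
\[ (s'_j/t_j)\circ h=\mu\,s_j/t_j. \]
On $V$ this reads $(s'_j/Y^{d_j})\circ h=s_j/Y^{d_j}$, because $t_j/Y^{d_j}$ is a function of $w$. As $h$ is biholomorphic on $V$, the section $s_j'$ is smooth, and holomorphic near $h(S)$. Extend it over the balls so that $s'_j=t_j$ near $D'\cap B_p$. These choices do not involve $\lambda$, which we now take small. Then $(g,s')$ is a datum on $D'$.

Let $\mcB$ and $\mcB'$ be the models of $(g,s)$ and $(g,s')$. Their equations in $U$ and $h(U)$ are $\varphi=\epsilon_js_j/t_j$ and $\varphi'=\epsilon_js'_j/t_j$. Hence $h(\mcB)$ and $\mcB'$ coincide outside $K\cup\bigcup B_p$. In $K$ they are the satellites of $h(L)$ and $L$. In $B_p$ they are the level sets of $u_1$ and $u_0$ at the values $\epsilon_1,\dots,\epsilon_k$.

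\smallskip
\emph{Step 5. Cancelling the tubes.}
Remove the $r(e_j)$ trivial tubes from the $j$-th surface of the pattern, for all $j$. This changes $h(\mcB)$ and $\mcB'$ into systems $\mcB_1$ and $\mcB_2$, which are full by Lemma~\ref{lem:full}. By Lemmas~\ref{lem:sat} and~\ref{lem:milnor}, they become isotopic after adding at most $n_1e_j+n_2$ tubes to their $j$-th surfaces. All these tubes are trivial, by fullness. Their numbers on the two sides are equal, since the $j$-th surface of any model has genus $\binom{d_j-1}{2}$.

By \eqref{eq:N}, $\mcB_1$ and $\mcB_2$ therefore become isotopic after adding $r(e_j)$ trivial tubes to their $j$-th surfaces. The resulting systems are $h(\mcB)$ and $\mcB'$. Hence $h$ is $N$-good.\qed

\subsection{A uniform bound}

\begin{lem}\label{lem:fg}
Every subgroup $\Gamma\subset\GL_r(\ZZ)$ has a finitely generated subgroup with the same image in $\GL_r(\ZZ/n)$ for all $n$.
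\end{lem}
\begin{proof}
The conclusion passes to $\Gamma$ from a subgroup of finite index, and from a normal subgroup with finitely generated quotient. Recall that a surjective morphism of $\QQ$-groups maps arithmetic subgroups onto arithmetic subgroups \cite[Theorem~4.1]{pr}.

We may assume that the Zariski closure $\mathbf G$ of $\Gamma$ is connected. Let $\mathbf G'$ be the last term of its derived series. The image of $\Gamma$ in $\mathbf G/\mathbf G'$ is a solvable group of integer matrices, so it is finitely generated by Mal'cev's theorem. Also $\Gamma\cap\mathbf G'$ is Zariski dense in $\mathbf G'$. Thus we may assume that $\mathbf G$ is perfect. Let $\tilde{\mathbf G}\to\mathbf G$ be its simply connected finite cover, and $\tilde\Gamma$ the preimage of $\Gamma$ in $\tilde{\mathbf G}(\ZZ)$. It is Zariski dense, and its image has finite index in $\Gamma$.

Choose a finitely generated subgroup $\Gamma_0\subset\tilde\Gamma$ whose Zariski closure has maximal dimension. The identity component $\mathbf H$ of this closure is normal in $\tilde{\mathbf G}$. The image of $\tilde\Gamma$ in $\tilde{\mathbf G}/\mathbf H$ is a torsion group of integer matrices, hence finite. So $\Gamma_0$ is Zariski dense. By Nori's theorem \cite[Theorem~5.4]{nori}, a finitely generated Zariski dense group of integer points of a connected, simply connected, perfect $\QQ$-group has open closure in the group of $\hat\ZZ$-points. The closure of $\Gamma_0$ thus has finite index in that of $\tilde\Gamma$, and the two become equal after adjoining finitely many elements to $\Gamma_0$. The image of the enlarged group in $\Gamma$ proves the lemma.
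\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:inv}. The reduced curves of degree $d_0$ form finitely many connected equisingular families. Choose a curve $D^a$ in each, and a homeomorphism $h_{ab}:(\PP^2,D^a)\to(\PP^2,D^b)$ whenever one exists.

The homeomorphisms $f$ of $(\PP^2,D^a)$ act through $\sgn(f)\hat f_*$ on the finitely generated abelian group $\bigoplus_{E\subset D^a}H_1(\hat E)$. A subgroup of finite index fixes the components of $D^a$, acts trivially on the torsion subgroup, and preserves a complement to it. By Lemma~\ref{lem:fg}, there is a finitely generated group $\Gamma_a$ of homeomorphisms with the following property: for every $f$ and $n$, some element of $\Gamma_a$ acts like $f$ on the components and on all $T(E)[n]$. By Proposition~\ref{prop:good}, we can choose $N=N(d_0)>d_0$ so that the $h_{ab}$, the generators of the $\Gamma_a$ and their inverses are $N$-good.

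Let $h$ be compatible with $([\mcC],[\mcC'])$. Write $h=\phi'\circ h_{ab}\circ f\circ\phi$, where $\phi,\phi'$ are induced by equisingular paths and $f$ preserves $D^a$. Choose $n$ annihilating the images of all $\tau_E$, and replace $f$ by the corresponding element of $\Gamma_a$. The new composite is still compatible. It is $N$-good, since $\phi$ and $\phi'$ are $d_0$-good by the proof of Theorem~\ref{thm:def}. Lemma~\ref{lem:good} finishes the proof.
\end{proof}

\section{Theta characteristics and the proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Let $D$ be smooth of degree $d_0\geq3$. Let $\zeta\in H_1(\hat D)$ be the class of a fibre, and for $t\in T(D)$ put $\delta(t):=\kappa(t)(\zeta)=\deg t/d_0\in\QQ/\ZZ$. Then $\delta(\tau_D(\bm a))=\bm a\cdot\bm d$, and
\[ \ker\delta=\pic^0(D)_{\mathrm{tors}}=H^1(D;\ZZ)\otimes\QQ/\ZZ. \]
On this group the Weil pairings are given by the cup product. Theta characteristics correspond to spin structures, and the parity of $h^0(\vartheta)$ is an invariant of the spin structure. The map $\vartheta\mapsto q_\vartheta$, where $q_\vartheta(\eta):=h^0(\vartheta+\eta)+h^0(\vartheta)\bmod 2$, is a bijection onto the quadratic refinements of the pairing on $\pic^0(D)[2]$, and the Arf invariant of $q_\vartheta$ is the parity of $\vartheta$; see \cite{atiyah,johnson}.

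\begin{lem}\label{lem:spin}
For every homeomorphism $h:(\PP^2,D)\to(\PP^2,D')$ and theta characteristic $\vartheta$ of $D$, there is a theta characteristic $\vartheta'$ of $D'$ of the same parity with $h_\sharp[\vartheta]=[\vartheta']$.
\end{lem}

For odd $d_0$ this amounts to the topological invariance of Rokhlin's quadratic form; compare \cite{ll}.

\begin{proof}
The claim is clear for complex conjugation, so let $\sgn(h)=1$. After an isotopy, $h$ and $\hat h$ are smooth near $D$ and $\hat D$, with complex linear normal derivative. Along $\hat D$, the tangent bundle of $\CC^3$ is the sum of the pull-back of $TD$ and two line bundles, trivialized by the Euler field and by $dF$. The unique spin structure of $\CC^3\setminus\{0\}$ thus induces a spin structure $\mathfrak s$ on the pull-back of $TD$. By adjunction, $\mathfrak s$ is the trivial square root for the tautological trivialization of $K_D\cong\mcO_D(d_0-3)$ over $\hat D$. Hence the pull-back of $\vartheta$ differs from $\mathfrak s$ by $\kappa[\vartheta]$.

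The homeomorphism $\hat h$ preserves the unique topological spin structure of $\CC^3\setminus\{0\}$. Where $\hat h$ is smooth, its derivative therefore preserves the smooth spin structure, since $\mathrm{SO}\to\mathrm{STOP}$ is an isomorphism on $\pi_1$. It preserves the Euler field. It also preserves the normal trivialization up to homotopy, because $(F'\circ\hat h)/F$ extends to a continuous map $\PP^2\to\CC^*$. So $\hat h$ carries $\mathfrak s$ to $\mathfrak s'$, and we take for $\vartheta'$ the image of the spin structure $\vartheta$ under $h|_D$.
\end{proof}

\begin{lem}\label{lem:mon}
Consider the monodromy on $T(D)$ of the family of all smooth curves of degree $d_0$.
\begin{enumerate}[label=\rm(\arabic*)]
\item The group induced on $H^1(D;\ZZ)$ is the symplectic group if $d_0$ is even, and the stabilizer of $q_\vartheta$, with $\vartheta$ allowed, if $d_0$ is odd.
\item For each $x\in H^1(D;\ZZ)$, the map $t\mapsto t+x\otimes2\delta(t)$ is a monodromy.
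\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Beauville's theorem \cite{beauville}. For (2) take $D=\{X^{d_0}+Y^{d_0}=Z^{d_0}\}$. Then $M:=H_1(D\setminus L)$ is the Milnor lattice of $X^{d_0}+Y^{d_0}$. A Morsification by linear terms shows that its monodromy group is realized by smooth curves of degree $d_0$ transverse to $L$. By Janssen's theorem \cite[Theorem~2.5]{janssen}, this group contains every isometry of $M$ acting trivially on $\operatorname{Hom}(M,\ZZ)/\langle\,\cdot\,,2M\rangle$. In particular it contains $y\mapsto y+2\langle y,v\rangle\partial$ for all $v\in M$, where $\partial$ is a loop around a point of $D\cap L$. The section $Z=1$ gives an equivariant surjection $M\to H_1(\hat D)$ with $\partial\mapsto\pm\zeta$. The forms $\langle\,\cdot\,,v\rangle$ give all of $H^1(D;\ZZ)$, so (2) follows by duality.
\end{proof}

Without the quadratic forms, the next lemma is a form of Edmonds' classification of abelian covers of surfaces \cite{edmonds}.

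\begin{lem}\label{lem:witt}
Let $H$ be a unimodular symplectic lattice, and let $q,q'$ be quadratic refinements on $H/2H$ with the same Arf invariant. Let $\iota,\iota'$ be embeddings of a finite group $G$ in $H\otimes\QQ/\ZZ$. Suppose that they induce the same pairing $G[n]\times G[n]\to\ZZ/n$ for each $n$, and that $q\iota=q'\iota'$ on $G[2]$. Then there is $\gamma\in\Sp(H)$ with $\gamma\iota=\iota'$ and $q'\gamma=q$.
\end{lem}
\begin{proof}
Since $\Sp(H)\to\Sp(H/nH)$ is onto, we may work over $\ZZ_p$ with $G=\bigoplus\ZZ/p^{n_i}$, $n_1\geq n_2\geq\cdots\ge1$. Write the images of the generators as $x_i/p^{n_i}$ and $x'_i/p^{n_i}$. Each of the families $(x_i)$, $(x'_i)$ is independent modulo $p$, and $\langle x_i,x_j\rangle\equiv\langle x'_i,x'_j\rangle\pmod{p^{n_j}}$ for $i<j$. Changing $x_j'$ by an element of $p^{n_j}H$, for $j=2,3,\dots$ in turn, we make these congruences equalities.

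By Witt's theorem modulo $p$, applied to the quadratic forms if $p=2$, we may assume $x_i\equiv x_i'\pmod p$, and $q=q'$ if $p=2$. Suppose $x'_i=x_i+p^ry_i$ with $r\geq1$. Then $\langle y_i,x_j\rangle\equiv\langle y_j,x_i\rangle\pmod p$. So there is a symmetric form $\langle B\,\cdot\,,\cdot\,\rangle$ on $H/pH$ with $Bx_i=y_i$. The map $1+p^rB$ is symplectic modulo $p^{r+1}$, and a symplectic lift of it improves the congruence to $p^{r+1}$. Repeat until $r\geq n_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $h$ be an equivalence. Choose any allowed $\vartheta$, take $\vartheta'$ from Lemma~\ref{lem:spin}, and put $\sigma:=\sgn(h)$. For odd $d_0$, being allowed means $[\vartheta]=0$, so $\vartheta'$ is allowed. By Proposition~\ref{prop:inv}, $h_\sharp\tau_\vartheta=\tau'_{\vartheta'}$. This gives (i) and (ii), and Lemma~\ref{lem:spin} gives (iii).

Conversely, assume (i)--(iii). Replacing $[\mcC]$ by its complex conjugate if necessary, we may take $\sigma=1$. Apply Lemma~\ref{lem:witt} to $G=A^*/\ker\tau_\vartheta$. By Lemma~\ref{lem:mon}~(1), there is a path of smooth curves from $D$ to $D'$ which transports $\tau_\vartheta$ to $\tau'_{\vartheta'}$ and $q_\vartheta$ to $q_{\vartheta'}$, hence $\vartheta$ to $\vartheta'$. Let $h$ be induced by this path. The homomorphism $\tau'_{D'}-h_\sharp\tau_D$ takes values in $\ker\delta$ and vanishes on $A^*$. It is therefore of the form $\bm a\mapsto x\otimes(2\,\bm a\cdot\bm d)$ with $x\in H^1(D';\ZZ)$. By Lemma~\ref{lem:mon}~(2), we can make it zero by appending a loop to the path. Now Theorem~\ref{thm:def} applies.
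\end{proof}

\section{Remarks on Shimada's curves and further examples}\label{sec:examples}

\begin{ex}[The degree bound]\label{ex:sharp}
Let $D$ be a smooth quartic and $C$ a smooth cubic with $C|_D=4\fd$, where $\fd$ consists of three distinct points. By \cite{shimada,shirane}, such curves have three different embedded topologies, distinguished by the order $1$, $2$ or $4$ of a torsion class on $C$. Here $A^*=\{0,\frac12\}$, the class $\vartheta:=2\fd-\fo_D$ is a theta characteristic, and $\tau_\vartheta=0$. For two of the three curves $\vartheta$ has the same parity, so these two satisfy (i)--(iii). The last proof then gives a compatible homeomorphism induced by a path, as the degrees were used only in its final sentence. Thus Theorems~\ref{thm:def} and~\ref{thm:smooth} fail for $(d_0,d_1)=(4,3)$.
\end{ex}

To construct examples, let $D$ be reduced, $t\in\pic^0(D)[n]$ and $r\geq d_0-1$, $r\geq1$. By duality $H^1(D,t+(r-1)\fo_D)=0$, so $|t+r\fo_D|$ has no base points by Castelnuovo--Mumford regularity. A general member $\fd$ is reduced and misses $\sing D$, and $n\fd$ is cut out by a form of degree $nr$. If $nr\geq d_0$, Lemma~\ref{lem:model}~(2) gives a smooth curve $C$ with $C|_D=n\fd$. For this curve $\tau_D(1/n)=t$, and the other maps $\tau_E$ are obtained by restriction. Theorem~\ref{thm:main} now classifies the analogues of Shimada's curves over an arbitrary curve.

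\begin{cor}
Let $D$ be reduced of degree $d_0$, and let $d$ be a multiple of $n$ with $d\geq\max\{N(d_0),n(d_0-1)\}$. Consider the curves $D'+C$ such that $(\PP^2,D')$ is homeomorphic to $(\PP^2,D)$, and $C$ is smooth of degree $d$, misses $\sing D'$, and has contact order $n$ at every point of $C\cap D'$. Their embedded topological types are in bijection with the orbits of the homeomorphism group of $(\PP^2,D)$, acting by $h\mapsto h_\sharp$, on $\pic^0(D)[n]\cong H^1(D;\ZZ/n)$.
\end{cor}

\begin{ex}[A nodal cubic]
Let $D$ be a nodal cubic, so that $H^1(D;\ZZ)=\ZZ$. Every $h_\sharp$ acts on $\pic^0(D)[n]$ by $\pm1$. The sign $-1$ is realized by the projective involution exchanging the branches at the node. Since $\mathrm{PGL}_3(\CC)$ is connected and acts transitively on nodal cubics, Theorem~\ref{thm:def} applies. Hence, for $n\geq2$ and every multiple $d\geq2n$ of $n$, the curves $D+C$ as above have exactly $\lfloor n/2\rfloor+1$ embedded topologies. The kernel of $\tau_D$ only records a divisor of $n$.
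\end{ex}

\begin{ex}[Two contact curves]
Let $D$ be smooth of even degree $d_0\geq4$, with a theta characteristic $\vartheta$. Let $\beta_1,\beta_2\in\pic^0(D)$ generate a group $(\ZZ/4)^2$, with $\mcW_4(\beta_1,\beta_2)=1$. For large $r$ there is a contact arrangement with $C_j|_D=4\fd_j$, where $\fd_1\in|\vartheta+\beta_1+r\fo_D|$ and $\fd_2\in|\beta_2+r\fo_D|$ are general. The three degrees are distinct, and $\tau_\vartheta$ maps the standard generators of $A^*=(\frac14\ZZ/\ZZ)^2$ to $\beta_1,\beta_2$.

Replacing $\vartheta$ by $\vartheta+\eta$, with $2\eta=0$, replaces $\beta_1$ by $\beta_1+\eta$. It multiplies each factor of
\[ \mcW_4(\beta_1,\beta_2)\cdot(-1)^{q_\vartheta(2\beta_2)} \]
by $\mcW_2(\eta,2\beta_2)=\pm1$. By Theorem~\ref{thm:smooth}, this product is an invariant of the embedded topology up to inversion. Both values of $q_\vartheta(2\beta_2)$ occur, so we obtain a Zariski pair. For both members $\tau_D$ is injective, the Weil pairings are trivial on the part of its image in $\pic^0(D)$, and its image contains no theta characteristic. In particular the criterion of \cite{abst} does not detect this pair.
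\end{ex}

\end{document}
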